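\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Non-local Robin conditions and the Kato class]{Smoothing and eventual positivity under non-local Robin boundary conditions: the Kato class is the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
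\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\mf}{\mathfrak}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kato}{\mathcal{K}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We consider the heat equation $\partial_t u-\dv(A\nabla u)=0$ on a bounded Lipschitz domain $\Omega\subseteq\RR^d$ with the boundary condition $\nu\cdot A\nabla u+Bu=0$, where $B$ is a bounded operator on $L^2(\bd)$. The known results on ultracontractivity and eventual positivity in this setting assume that $B$ leaves $L^\infty(\bd)$ invariant. We prove that it suffices for $B$ to map $L^\infty(\bd)$ into the Kato class of the boundary, and that the Kato class is the largest ideal of $L^2(\bd)$ for which this is true. In particular, the invariance assumption is superfluous in the plane. For $d\ge3$ the target space can be $L^p(\bd)$ if and only if $p>d-1$. The counterexamples exist on every domain, and they are self-adjoint, positive semi-definite and of arbitrarily small norm.
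\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and outline of paper}

Let $d\ge2$, let $\Omega\subseteq\RR^d$ be a bounded Lipschitz domain, and let $A$ be a uniformly elliptic matrix of real, bounded, measurable coefficients on $\Omega$. For a bounded operator $B$ on $L^2(\bd)$ we study the problem
\[
    \partial_t u-\dv(A\nabla u)=0\quad\text{in }(0,\infty)\times\Omega,
    \qquad
    \nu\cdot A\nabla u+Bu=0\quad\text{on }(0,\infty)\times\bd .
\]
It is solved by an analytic semigroup $(e^{-tL_B})_{t\ge0}$ on $L^2(\Omega)$, see Setting~\ref{setting:main}. This semigroup is usually not positive.

Gl\"uck and Mui~\cite[Theorem~1.1]{GM} considered real self-adjoint operators $B$ such that
\begin{equation}\label{eq:old}
    B\big(L^\infty(\bd)\big)\subseteq L^\infty(\bd).
\end{equation}
They proved that the semigroup is \emph{ultracontractive}, i.e.\ that $e^{-tL_B}$ maps $L^2(\Omega)$ into $L^\infty(\Omega)$ for all $t>0$. They also proved that the operators $e^{-tL_B}$ are positive for large $t$ if $B$ is positive semi-definite and annihilates the constants. The purpose of the present article is to determine exactly how far the space on the right of~\eqref{eq:old} can be enlarged.

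The answer is the \emph{Kato class} $\Kato$ of the boundary. Write $\sigma$ for the surface measure and $U(x,r)$ for open balls in $\RR^d$. If $d\ge3$, then $\Kato$ consists of those $g\in L^2(\bd)$ for which
\begin{equation}\label{eq:kato}
    \rho_g(r)\coloneqq\sup_{x\in\cl}\int_{\bd\cap U(x,r)}\frac{\abs{g(y)}}{\abs{x-y}^{d-2}}\,d\sigma(y)\longrightarrow0
    \qquad\text{as }r\downarrow0 .
\end{equation}
If $d=2$, the corresponding condition with the logarithmic kernel holds for all $g\in L^2(\bd)$, and we put $\Kato\coloneqq L^2(\bd)$. The following statement combines special cases of Theorems~\ref{thm:ultra} and~\ref{thm:evpos}.

\begin{theorem}\label{thm:intro}
Let $B$ be a bounded operator on $L^2(\bd)$ with $B(L^\infty(\bd))\subseteq\Kato$.
\begin{enumerate}[\upshape(i)]
    \item For each $t>0$ the operator $e^{-tL_B}$ maps $L^2(\Omega)$ into $C(\cl)$, and
    \[
        \norm{e^{-tL_B}}_{L^2\to L^\infty}\le ct^{-d/4}\qquad\forall\,t\in(0,1].
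    \]
    The semigroup restricts to an analytic $C_0$-semigroup on $C(\cl)$.
    \item If $B$ is real, self-adjoint and positive semi-definite and $B\one=0$, then there are $t_0,\delta>0$ such that
    \[
        e^{-tL_B}f\ge\delta\Big(\int_\Omega f\,dx\Big)\one\qquad\forall\,t\ge t_0,\ 0\le f\in L^2(\Omega).
    \]
\end{enumerate}
\end{theorem}

The exponent $d/4$ cannot be lowered for any $B$ (Remark~\ref{rem:rate}). Our second result shows that $\Kato$ cannot be enlarged. A vector subspace $Y\subseteq L^2(\bd)$ is an \emph{ideal} if $g\in Y$ and $\abs f\le\abs g$ imply $f\in Y$.

\begin{theorem}\label{thm:intro-sharp}
Fix $\Omega$ and $A$, and let $Y$ be an ideal of $L^2(\bd)$ that contains $L^\infty(\bd)$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
    \item $Y\subseteq\Kato$.
    \item The semigroup is ultracontractive for every $B$ with $B(L^\infty(\bd))\subseteq Y$.
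    \item The conclusion of Theorem~\ref{thm:intro}(ii) holds for every real, self-adjoint and positive semi-definite $B$ with $B\one=0$ and $B(L^\infty(\bd))\subseteq Y$.
\end{enumerate}
If $Y\not\subseteq\Kato$, then there is an operator $B$ with the properties listed in~(iii) such that, for every $t>0$, the operator $e^{-tL_B}$ is not positive and does not even map $C_c^\infty(\Omega)$ into $L^\infty(\Omega)$.
\end{theorem}

Thus~\eqref{eq:old} can be deleted from the theorem of Gl\"uck and Mui if $d=2$, but not if $d\ge3$. In the latter case $Y=L^p(\bd)$ is admissible precisely for $p>d-1$. At the endpoint, the Lorentz space $L^{d-1,1}(\bd)$ is admissible, while $L^{d-1,q}(\bd)$ is not for any $q>1$.

These results concern classes of operators. For a single operator $B$, the condition $B(L^\infty(\bd))\subseteq\Kato$ is necessary for smoothing into $C(\cl)$ if the semigroup is positive, or if smoothing is to survive multiplication of $B$ by bounded functions (Proposition~\ref{prop:necessary}). It is not necessary for ultracontractivity in general. In fact, no condition that is invariant under scaling of $B$ can be both necessary and sufficient (Corollary~\ref{cor:scaling}).

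Section~\ref{sec:setting} introduces the operators and relates the Kato class to the Neumann problem. Ultracontractivity is proved in Section~\ref{sec:ultra}, and the counterexamples are constructed in Section~\ref{sec:sharp}. Section~\ref{sec:epos} deals with eventual positivity. For self-adjoint $L_B$ it includes a necessary and sufficient condition that does not depend on the sign of the spectral bound; the case of a negative spectral bound is posed as an open problem in~\cite{GM}. An estimate for the Neumann Green function is proved in the appendix.

\subsection{Earlier work on non-local Robin problems}

The form approach to these boundary conditions was developed by Gesztesy and Mitrea~\cite{GeMi}, and heat kernel bounds by comparison with the Neumann semigroup appear in~\cite{GMN,GMNO}. Eventual positivity was proved for particular models in~\cite[Section~6]{DGK}. The general results in~\cite[Theorems~3.2 and~4.4]{GM} assume that $B$ is bounded on both $L^1(\bd)$ and $L^\infty(\bd)$.

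Schwerdt~\cite{S1,S2,S3} has since obtained ultracontractivity with the rate $t^{-d/4}$ by means of Nash's inequality. The most recent version of his result, \cite[Theorem~3.1]{S3}, assumes that $\abs{Bf}\le C\abs f$ for a positive operator $C$ on $L^2(\bd)$ with $C\one\in L^\infty(\bd)$. This removes the $L^1$ bound, but it still implies~\eqref{eq:old}. The proofs in~\cite{GM} and~\cite{S3} both rest on a dominating positive semigroup. We use no domination to prove Theorem~\ref{thm:intro}, and so singular integral operators are covered as well. Related results for interior perturbations and for Wentzell--Robin conditions can be found in~\cite{ArMu} and~\cite{KMP}.

Closest to our method is the work of Arendt, Kunkel and Kunze~\cite{AKK}. Their non-local term has the form $z\mapsto\int_{\cl}u\,d\mu(z)$, where the measures $\mu(z)$ are absolutely continuous with respect to one fixed measure and $\norm{\mu(\cdot)}\in L^p(\bd)$ for some $p>d-1$. They obtain analytic semigroups on $L^\infty(\Omega)$ and $C(\cl)$ from Greiner's theorem on compact boundary perturbations~\cite{Greiner}. We borrow the resolvent formula and the Neumann series from this approach.

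The Kato class is a standard tool for Schr\"odinger semigroups~\cite{AS}. Its boundary version was used for local Robin conditions by Papanicolaou~\cite{Pap}.

\subsection{How the Kato class enters}

Let $N$ be the solution operator of the inhomogeneous Neumann problem. A function $g\ge0$ belongs to $\Kato$ exactly when $Ng$ is continuous on $\cl$. So our hypothesis makes $NB$ an operator from $L^\infty(\bd)$ to $C(\cl)$. We assume neither compactness nor any uniformity in~\eqref{eq:kato}. A classical weak compactness argument shows that $NB$ is nevertheless small on bounded functions of small $L^2$-norm, and this is enough to sum the Neumann series.

If $g\notin\Kato$, one can cut $g$ into infinitely many pieces which are arbitrarily small in $L^2$ but whose potentials all have a fixed height. We let $B$ measure the solution at the peak of one potential and feed the result into the next piece as a boundary flux. The values at the peaks then grow geometrically.

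\section{Setting the stage}\label{sec:setting}

\subsection{Notation}

Functions are complex-valued, and inequalities hold almost everywhere. The symbols $\norm{\cdot}_p$, $\ip{\cdot}{\cdot}$ and $\one$ refer to $\Omega$ or to $\bd$, according to where the functions are defined. An operator is \emph{real} if it preserves real-valued functions and \emph{positive} if it preserves non-negative ones. We put $\Omega(x,r)\coloneqq\Omega\cap U(x,r)$. The letters $c,C$ denote positive constants that may change from line to line.

The trace operator $\gamma\colon H^1(\Omega)\to L^2(\bd)$ is positive and satisfies $\norm{\gamma u}_\infty\le\norm u_\infty$. By~\cite[Lemma~2.5]{GeMi}, for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:trace}
    \norm{\gamma u}_2^2\le\eps\norm{\nabla u}_2^2+C_\eps\norm u_2^2\qquad\forall\,u\in H^1(\Omega).
\end{equation}

\subsection{Non-local Robin boundary conditions via forms}

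\begin{setting}\label{setting:main}
Let $d\ge2$ and let $\Omega\subseteq\RR^d$ be a bounded, connected, open set with Lipschitz boundary. Let $A\colon\Omega\to\RR^{d\times d}$ be bounded and measurable, with $\xi^\top A(x)\xi\ge\alpha\abs\xi^2$ for some $\alpha>0$ and all $x\in\Omega$, $\xi\in\RR^d$. For $B\in\mathcal L(L^2(\bd))$, let $L_B$ be the operator on $L^2(\Omega)$ associated with the form
\[
    \mf a_B[u,v]\coloneqq\int_\Omega A\nabla u\cdot\overline{\nabla v}\,dx+\ip{B\gamma u}{\gamma v},
    \qquad u,v\in H^1(\Omega).
\]
We write $R_B(\lambda)\coloneqq(\lambda+L_B)^{-1}$, and $\rs(-L_B)$ for the spectral bound of $-L_B$.
\end{setting}

We use the following facts from~\cite[Proposition~2.2]{GM}. The form is bounded on $H^1(\Omega)$ and satisfies $\Re\mf a_B[u,u]+\omega\norm u_2^2\ge c\norm u_{H^1}^2$ for large $\omega$. The operator $L_B$ has compact resolvent, and $-L_B$ generates an analytic $C_0$-semigroup, which is real if $B$ is real. The adjoint $L_B^*$ is obtained by replacing $A$ and $B$ with $A^\top$ and $B^*$.

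\subsection{The Neumann problem}

For $\Re\lambda>0$ and $g\in L^2(\bd)$, let $N_\lambda g\in H^1(\Omega)$ be the unique solution of
\[
    \mf a_0[N_\lambda g,v]+\lambda\ip{N_\lambda g}{v}=\ip{g}{\gamma v}\qquad\forall\,v\in H^1(\Omega).
\]
Put $N\coloneqq N_1$ and $G\coloneqq R_0(1)$. Three identities follow directly from the definitions:
\begin{align}
    N_\lambda&=\big(\id-(\lambda-1)R_0(\lambda)\big)N,\label{eq:Nlambda}\\
    u&=R_0(\lambda)(\lambda+L_B)u-N_\lambda B\gamma u&&\forall\,u\in\dom(L_B),\label{eq:greiner}\\
    \ip{Ng}{h}&=\ip{g}{\gamma G^*h}&&\forall\,g\in L^2(\bd),\ h\in L^2(\Omega).\label{eq:duality}
\end{align}

The next proposition collects known results. For~(i) see~\cite{Dan} or~\cite[Chapters~4 and~6]{Ouh}. Part~(ii) is contained in~\cite[Proposition~3.6]{Nit}. For~(iii) see~\cite[Theorem~4.3]{Nit} and~\cite[Section~4]{AKK}.

\begin{proposition}\label{prop:neumann}
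In Setting~\ref{setting:main} the following hold, for $A$ as well as for $A^\top$.
\begin{enumerate}[\upshape(i)]
    \item The operators $e^{-tL_0}$ are positive and fix $\one$. Their kernels satisfy
    \[
        0\le p_t(x,y)\le Ct^{-d/2}e^{-c\abs{x-y}^2/t}\qquad\forall\,t\in(0,1].
    \]
    \item $G(L^\infty(\Omega))\subseteq C(\cl)$, and $N(L^p(\bd))\subseteq C(\cl)$ if $p\ge2$ and $p>d-1$.
    \item The Neumann semigroup restricts to an analytic $C_0$-semigroup on $C(\cl)$. There are $\omega_0,M\ge1$ such that $\norm{\lambda R_0(\lambda)}_{L^\infty\to L^\infty}\le M$ for $\Re\lambda\ge\omega_0$.
\end{enumerate}
\end{proposition}

By~\eqref{eq:duality}, the operator $N$ is positive. It also obeys the maximum principle
\begin{equation}\label{eq:max}
    \norm{Ng}_\infty=\norm{\gamma Ng}_\infty\qquad\forall\,0\le g\in L^\infty(\bd),
\end{equation}
as one sees by testing with $(Ng-\norm{\gamma Ng}_\infty)^+$, which has trace zero.

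For $d\ge3$ and $g\ge0$, define $Ig(x)\coloneqq\int_{\bd}\abs{x-y}^{2-d}g(y)\,d\sigma(y)$ for $x\in\cl$. The following estimate is of a standard type. We prove it in the appendix, since we need it for non-symmetric measurable coefficients.

\begin{proposition}\label{prop:green}
In Setting~\ref{setting:main}, let $d\ge3$. Then $G$ has a kernel $\Gamma$ with
\[
    c\abs{x-y}^{2-d}\le\Gamma(x,y)\le C\abs{x-y}^{2-d},
\]
and $c\,Ig\le Ng\le C\,Ig$ in $\Omega$ for all $0\le g\in L^2(\bd)$.
\end{proposition}

\subsection{The Kato class}

Clearly $\Kato$ is an ideal of $L^2(\bd)$ that does not depend on $A$. Let $d\ge3$. Since $\sigma(\bd\cap U(x,r))\le Cr^{d-1}$, we have $\rho_\one(r)\le Cr$, and the functions $\abs{x-\cdot}^{2-d}$ form a bounded set in $L^{(d-1)/(d-2),\infty}(\bd)$. H\"older's inequality for Lorentz spaces and the absolute continuity of the $L^{d-1,1}$-norm therefore give
\[
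    L^p(\bd)\subseteq L^{d-1,1}(\bd)\subseteq\Kato\qquad\forall\,p>d-1 .
\]
On the other hand, for $z\in\bd$ the function
\begin{equation}\label{eq:non-kato}
    y\mapsto\frac{1}{\abs{y-z}\,\log(e+\abs{y-z}^{-1})}
\end{equation}
lies in $L^{d-1,q}(\bd)$ for all $q>1$, and in particular in $L^2(\bd)$. Its potential is infinite at $z$, so it is not in $\Kato$.

The next lemma is a boundary analogue of well-known facts about Schr\"odinger potentials, cf.~\cite{AS}.

\begin{lemma}\label{lem:kato}
In Setting~\ref{setting:main}, let $d\ge3$ and $0\le g\in L^2(\bd)$, and put $g^{(k)}\coloneqq g\one_{\{g>k\}}$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
    \item $g\in\Kato$.
    \item $\norm{Ng^{(k)}}_\infty\to0$ as $k\to\infty$.
    \item $Ng\in C(\cl)$.
\end{enumerate}
Moreover, $N(\Kato)\subseteq C(\cl)$ in every dimension $d\ge2$.
\end{lemma}

\begin{proof}
``(i) $\Leftrightarrow$ (ii)'' The function $Ig^{(k)}$ is continuous in $\Omega$ and lower semicontinuous on $\cl$. By Proposition~\ref{prop:green}, its supremum over $\cl$ is therefore comparable to $\norm{Ng^{(k)}}_\infty$. The equivalence now follows from
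\[
    \sup_{\cl}Ig^{(k)}\le\rho_g(r)+r^{2-d}\norm{g^{(k)}}_1,
    \qquad
    \rho_g(r)\le Ckr+\sup_{\cl}Ig^{(k)} .
\]

``(ii) $\Rightarrow$ (iii)'' The functions $u_k\coloneqq N(g-g^{(k)})$ lie in $C(\cl)$ by Proposition~\ref{prop:neumann}(ii), and they converge uniformly to $u\coloneqq Ng$.

``(iii) $\Rightarrow$ (ii)'' Let $P_t\coloneqq e^{-t}e^{-tL_0}$. For $h\ge0$ we have $G^*(h-P_t^*h)=\int_0^tP_s^*h\,ds\ge0$, so~\eqref{eq:duality} shows that $P_tu_k\le u_k$. Hence
\[
    0\le Ng^{(k)}=u-u_k\le(u-P_tu)+P_t(u-u_k).
\]
For fixed $t>0$ the last term tends to $0$ uniformly as $k\to\infty$, because $u_k\to u$ in $L^2(\Omega)$ and $P_t$ has a bounded kernel. The term $u-P_tu$ tends to $0$ uniformly as $t\downarrow0$, by Proposition~\ref{prop:neumann}(iii).

For $d\ge3$ the last assertion follows since $\Kato$ is spanned by its positive elements. For $d=2$ it is Proposition~\ref{prop:neumann}(ii).
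\end{proof}

\section{Ultracontractivity}\label{sec:ultra}

The main result of this section requires even less than Theorem~\ref{thm:intro}.

\begin{theorem}[Ultracontractivity]\label{thm:ultra}
In Setting~\ref{setting:main}, assume that
\begin{equation}\label{eq:cont}
    NBf\in C(\cl)\qquad\forall\,f\in L^\infty(\bd).
\end{equation}
This holds, in particular, if $B(L^\infty(\bd))\subseteq\Kato$. Then $e^{-tL_B}(L^2(\Omega))\subseteq C(\cl)$ for all $t>0$, and there is $c>0$ such that
\begin{equation}\label{eq:ultra}
    \norm{e^{-tL_B}}_{L^\infty\to L^\infty}\le c
    \quad\text{and}\quad
    \norm{e^{-tL_B}}_{L^2\to L^\infty}\le ct^{-d/4}\qquad\forall\,t\in(0,1].
\end{equation}
Moreover, the semigroup restricts to an analytic $C_0$-semigroup on $C(\cl)$.
\end{theorem}

\begin{examples}\label{exa:operators}
\begin{enumerate}[(a), leftmargin=*]
    \item If $d=2$, the theorem applies to every $B$. Here the inclusion $\dom(L_B)\subseteq C(\cl)$ can already be read off from~\cite[Proposition~3.6]{Nit}, and the point is~\eqref{eq:ultra}.
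    \item The theorem applies if $B$ is bounded on $L^p(\bd)$ for one $p>d-1$. This covers all Calder\'on--Zygmund operators on $\bd$, which as a rule do not satisfy~\eqref{eq:old}. The conjugation operator on the unit circle is an example that is real and skew-adjoint and annihilates $\one$.
    \item If $B$ is given by a kernel $k$, it suffices that $\int_{\bd}\abs{k(\cdot,y)}\,d\sigma(y)\in\Kato$.
\end{enumerate}
\end{examples}

The proof has two ingredients. The first turns the qualitative assumption~\eqref{eq:cont} into an estimate. The argument belongs to the classical theory of weakly compact operators, cf.~\cite{BDS}.

\begin{lemma}\label{lem:small}
If~\eqref{eq:cont} holds, then for every $\eps>0$ there is $C_\eps>0$ such that
\begin{equation}\label{eq:small}
    \norm{NBf}_\infty\le\eps\norm f_\infty+C_\eps\norm f_2\qquad\forall\,f\in L^\infty(\bd).
\end{equation}
\end{lemma}

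\begin{proof}
Let $x\in\cl$ and $n\in\NN$. The mean of $NBf$ over $\Omega(x,1/n)$ is a bounded functional of $f\in L^2(\bd)$, so it equals $\int_{\bd}k_{x,n}f\,d\sigma$ for some $k_{x,n}\in L^2(\bd)$. For $f\in L^\infty(\bd)$ these means converge to $(NBf)(x)$. Since $L^1(\bd)$ is weakly sequentially complete, there is $k_x\in L^1(\bd)$ with
\[
    (NBf)(x)=\int_{\bd}k_xf\,d\sigma\qquad\forall\,f\in L^\infty(\bd).
\]
By~\eqref{eq:cont}, the map $x\mapsto k_x$ is continuous from $\cl$ to $L^1(\bd)$ with the weak topology. Its range is thus weakly compact, and hence uniformly integrable by the Dunford--Pettis theorem. (Both facts about $L^1$ can be found in~\cite[Section~IV.8]{DS}.) Choose $m$ such that $\int_{\{\abs{k_x}>m\}}\abs{k_x}\,d\sigma\le\eps$ for all $x$. Then $\abs{(NBf)(x)}\le\eps\norm f_\infty+m\norm f_1$, which implies~\eqref{eq:small}.
\end{proof}

The second ingredient needs~\eqref{eq:small} for only one value of $\eps$.

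\begin{proposition}\label{prop:perturb}
In Setting~\ref{setting:main}, assume that~\eqref{eq:small} holds for $\eps=\frac{1}{4(1+M)}$, where $M$ is the constant from Proposition~\ref{prop:neumann}(iii). Then there is $\omega$ such that
\begin{equation}\label{eq:sectorial}
    \sup_{\Re\lambda\ge\omega}\norm{\lambda R_B(\lambda)}_{L^\infty\to L^\infty}<\infty,
\end{equation}
and the estimates~\eqref{eq:ultra} hold.
\end{proposition}

\begin{proof}
Put $K_\lambda\coloneqq\gamma N_\lambda B\in\mathcal L(L^2(\bd))$ for $\Re\lambda\ge\omega_0$.

\step{Step 1.} We show that $\norm{K_\lambda}_{L^2\to L^2}\to0$ as $\abs\lambda\to\infty$. Let $u=N_\lambda g$, so that $\mf a_0[u,u]+\lambda\norm u_2^2=\ip{g}{\gamma u}$. Taking real parts gives $\alpha\norm{\nabla u}_2^2\le\norm g_2\norm{\gamma u}_2$. The same equation then gives $\abs\lambda\norm u_2^2\le C\norm g_2\norm{\gamma u}_2$. By~\eqref{eq:trace}, for each $\theta>0$,
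\[
    \norm{\gamma u}_2\le C\big(\theta+C_\theta\abs\lambda^{-1}\big)\norm g_2 .
\]
This proves the claim. Fix $\omega\ge\omega_0$ such that $\norm{K_\lambda}_{L^2\to L^2}\le\frac14$ and $\lambda\notin\sigma(-L_B)$ whenever $\Re\lambda\ge\omega$.

\step{Step 2.} We prove~\eqref{eq:sectorial}. Let $\Re\lambda\ge\omega$. Since $\abs{\lambda-1}\le\abs\lambda$, formula~\eqref{eq:Nlambda} and our assumption yield
\begin{equation}\label{eq:NlB}
    \norm{N_\lambda Bf}_\infty\le(1+M)\norm{NBf}_\infty\le\tfrac14\norm f_\infty+C_1\norm f_2
    \qquad\forall\,f\in L^\infty(\bd),
\end{equation}
with $C_1$ independent of $\lambda$. Equip $L^\infty(\bd)$ with the equivalent norm $\norm f_*\coloneqq\norm f_\infty+4C_1\norm f_2$. Then
\[
    \norm{K_\lambda f}_*\le\tfrac14\norm f_\infty+2C_1\norm f_2\le\tfrac12\norm f_* .
\]
Hence the Neumann series for $(\id+K_\lambda)^{-1}$ converges both on $L^2(\bd)$ and on $L^\infty(\bd)$, with bounds independent of $\lambda$.

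Now let $f\in L^\infty(\Omega)$ and $u\coloneqq R_B(\lambda)f$. By~\eqref{eq:greiner} and its trace,
\begin{equation}\label{eq:resolvent}
    u=R_0(\lambda)f-N_\lambda B\gamma u,
    \qquad
    \gamma u=(\id+K_\lambda)^{-1}\gamma R_0(\lambda)f .
\end{equation}
The second formula shows that $\norm{\gamma u}_\infty\le C\abs\lambda^{-1}\norm f_\infty$. The first one, together with~\eqref{eq:NlB}, gives the same bound for $\norm u_\infty$.

\step{Step 3.} By~\eqref{eq:sectorial} and~\cite[Propositions~2.1.11 and~2.1.1]{Lun}, the part of $-L_B$ in $L^\infty(\Omega)$ generates an analytic semigroup, not necessarily strongly continuous at $0$, which is bounded for $t\in(0,1]$. Its Laplace transform is $R_B(\lambda)$, so it is the restriction of $(e^{-tL_B})_{t>0}$. This proves the first estimate in~\eqref{eq:ultra}.

\step{Step 4.} We finish with Nash's argument~\cite{Nash}, as in~\cite[Section~4]{S3}. Increase $\omega$ so that $\mf a_B+\omega$ is coercive on $H^1(\Omega)$. Let $0\ne f\in L^2(\Omega)$, and put $v(t)\coloneqq e^{-\omega t}e^{-tL_B^*}f$ and $y(t)\coloneqq\norm{v(t)}_2^2$. By Step~3 and duality, $\norm{v(t)}_1\le C\norm f_1$ for $t\in(0,1]$. Nash's inequality $\norm v_2^{2+4/d}\le C\norm v_{H^1}^2\norm v_1^{4/d}$ holds on bounded Lipschitz domains, and so
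\[
    y'(t)\le-c\norm{v(t)}_{H^1}^2\le-c\,y(t)^{1+2/d}\norm f_1^{-4/d}\qquad\forall\,t\in(0,1].
\]
Integration gives $y(t)\le Ct^{-d/2}\norm f_1^2$. The second estimate in~\eqref{eq:ultra} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
If $B(L^\infty(\bd))\subseteq\Kato$, then~\eqref{eq:cont} holds by Lemma~\ref{lem:kato}. Under~\eqref{eq:cont}, Lemma~\ref{lem:small} and Proposition~\ref{prop:perturb} give~\eqref{eq:ultra} and~\eqref{eq:sectorial}.

Let $\Re\lambda\ge\omega$. The operator $R_0(\lambda)=G(\id-(\lambda-1)R_0(\lambda))$ maps $L^\infty(\Omega)$ into $C(\cl)$. By~\eqref{eq:resolvent}, \eqref{eq:Nlambda} and~\eqref{eq:cont}, so does $R_B(\lambda)$. For $f\in L^2(\Omega)$ we conclude that
\[
    e^{-2tL_B}f=R_B(\lambda)\,e^{-tL_B}\,(\lambda+L_B)e^{-tL_B}f\in C(\cl).
\]

In view of~\eqref{eq:sectorial}, it remains to show that the part of $L_B$ in $C(\cl)$ is densely defined. Let $f\in C(\cl)$ and $u_\lambda\coloneqq\lambda R_B(\lambda)f$, and let $\lambda\to\infty$ along the real axis. We know that $\lambda R_0(\lambda)f\to f$ uniformly. By~\eqref{eq:resolvent} and Step~1 above, $\gamma u_\lambda$ converges to $f|_{\bd}$ in $L^2(\bd)$ and stays bounded in $L^\infty(\bd)$. Lemma~\ref{lem:small} shows that $NB\gamma u_\lambda$ converges in $C(\cl)$. The operators $\id-(\lambda-1)R_0(\lambda)$ are uniformly bounded on $C(\cl)$ and tend to $0$ strongly. Hence $N_\lambda B\gamma u_\lambda\to0$ uniformly by~\eqref{eq:Nlambda}, and $u_\lambda\to f$ uniformly by~\eqref{eq:resolvent}.
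\end{proof}

\begin{remark}\label{rem:rate}
For every $B$ one has $\norm{e^{-tL_B}}_{L^2\to L^\infty}\ge ct^{-d/4}$ for small $t$. Indeed, for small $r$ choose $\phi\in C_c^\infty(\Omega)$ with $\norm\phi_2=1$, $\norm\phi_{H^1}\le C/r$ and $\norm\phi_1\le Cr^{d/2}$. Analyticity gives $\norm{e^{-sL_B}}_{L^2\to H^1}\le Cs^{-1/2}$ for $s\in(0,1]$, so
\[
    \abs{1-\ip{e^{-tL_B}\phi}{\phi}}\le\int_0^t\abs{\mf a_B[e^{-sL_B}\phi,\phi]}\,ds\le C\sqrt t/r .
\]
With $r=2C\sqrt t$ we obtain $\norm{e^{-tL_B}\phi}_\infty\norm\phi_1\ge\frac12$, and the claim follows.
\end{remark}

\section{Optimality of the Kato class}\label{sec:sharp}

We now show that every function outside $\Kato$ gives rise to a counterexample. Recall that a semigroup is \emph{individually eventually positive} if the orbit of each $f\ge0$ is positive from some time onwards, where this time may depend on $f$.

\begin{theorem}\label{thm:counter}
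In Setting~\ref{setting:main}, let $d\ge3$, $0\le g\in L^2(\bd)\setminus\Kato$ and $\eta>0$. Then there is a real, self-adjoint, positive semi-definite operator $B$ on $L^2(\bd)$ of trace at most $\eta$ such that $B\one=0$,
\begin{equation}\label{eq:range}
    \abs{Bf}\le C\norm f_\infty(\one+g)\qquad\forall\,f\in L^\infty(\bd),
\end{equation}
and the following assertions hold.
\begin{enumerate}[\upshape(i)]
    \item For every $t>0$ there is $\phi\in C_c^\infty(\Omega)$ with $e^{-tL_B}\phi\notin L^\infty(\Omega)$.
    \item None of the operators $e^{-tL_B}$, $t>0$, is positive, and the semigroup is not individually eventually positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be the orthogonal projection onto the functions of mean zero in $L^2(\bd)$. Choose $\eta_0>0$ such that
\[
    \Re\mf a_B[u,u]+\norm u_2^2\ge\tfrac12\min\{\alpha,1\}\norm u_{H^1}^2
    \qquad\text{whenever }\norm B\le\eta_0 .
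\]
For such $B$ the operators $G_B\coloneqq R_B(1)$ are uniformly bounded from $L^2(\Omega)$ to $H^1(\Omega)$, and by~\eqref{eq:greiner},
\begin{equation}\label{eq:GB}
    G_B=G-NB\gamma G_B .
\end{equation}
We may assume that $\eta\le\eta_0$. The construction depends on $\eta$ and on a real-valued function $h_0\in L^\infty(\bd)$, both of which will be fixed in Step~5.

\step{Step 1: Building blocks.} By Lemma~\ref{lem:kato} and monotonicity, there is $\theta>0$ such that $\norm{N(g\one_{\{g>k\}})}_\infty>\theta$ for all $k$. As $\ell\to\infty$, the functions $N(g\one_{\{k<g\le\ell\}})$ converge to $N(g\one_{\{g>k\}})$ in $L^2(\Omega)$, so their sup norms eventually exceed $\theta$. After normalising, we obtain for each $k$ a number $\ell>k$ and a function $\tilde g$ with
\[
    0\le\tilde g\le\tfrac4\theta\,g\one_{\{k<g\le\ell\}},\qquad\norm{N\tilde g}_\infty=4 .
\]
As $k\to\infty$ we have $\norm{\tilde g}_2\to0$. Hence $\norm{N\tilde g}_2\to0$ and, by interpolation, $\norm{N\tilde g}_d\to0$. By~\eqref{eq:max}, the set $\{\gamma N\tilde g\ge3\}$ has positive surface measure. Let $\tilde h$ be its indicator function divided by its measure. Then
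\[
    0\le\tilde h\in L^\infty(\bd),\qquad\norm{\tilde h}_1=1,\qquad\ip{\gamma N\tilde g}{\tilde h}\ge3 .
\]

\step{Step 2: Choice of a chain of blocks.} For $j\ge1$ we recursively choose numbers $\eps_j>0$ and pairs $(g_j,h_j)=(\tilde g,\tilde h)$ from Step~1, with pairwise disjoint intervals $(k,\ell]$. In particular, $\sum_jg_j\le\frac4\theta g$. Put $q_j\coloneqq Qh_j$ and
\[
    w_j\coloneqq\eps_j^{-1}Qg_j-\eps_jq_{j-1}.
\]
Then $\ip{f}{w_j}w_j=E_jf-S_jf$ for $f\in L^2(\bd)$, where
\begin{align*}
    S_jf&\coloneqq\ip{f}{q_{j-1}}\,g_j,\\
    E_jf&\coloneqq\eps_j^2\ip{f}{q_{j-1}}\,q_{j-1}
        +\ip{f}{Qg_j}\big(\eps_j^{-2}Qg_j-q_{j-1}\big)
        +\ip{f}{q_{j-1}}\,(g_j-Qg_j).
\end{align*}
We require the following properties:
\begin{enumerate}[(1)]
    \item $\norm{w_j}_2^2\le2^{-j}\eta$;
    \item $\norm{NE_j}_{L^2\to L^\infty}\le2^{-j}$ and $\norm{NS_j}_{L^2\to L^d}\le2^{-j}$;
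    \item $\norm{S_j}_{L^2\to L^2}\big(1+\max_{0\le i<j}\norm{h_i}_2\big)\le2^{-j}$;
    \item $\norm{g_j}_1\le\eps_j^2$ and $\eps_j\abs{w_j}\le g_j+2^{-j}\one$.
\end{enumerate}
To see that this is possible, suppose that $h_0,\dots,h_{j-1}$ have been chosen. The functions $q_{j-1}$ and $Nq_{j-1}$ are bounded. So we can first choose $\eps_j$ so small that the term $\eps_jq_{j-1}$ of $w_j$ and the first term of $E_j$ are as small as needed. Then we let $k\to\infty$ in Step~1. The quantities $\norm{g_j}_2$ and $\norm{Ng_j}_d$ and the constant function $g_j-Qg_j$ tend to $0$, while $\norm{NQg_j}_\infty$ stays bounded. Hence the contributions of all other terms to (1)--(4) tend to $0$, and a sufficiently large $k$ will do.

\step{Step 3: The operator.} Define
\[
    Bf\coloneqq\sum_{j\ge1}\ip{f}{w_j}\,w_j .
\]
This operator is real, self-adjoint and positive semi-definite. It has trace at most $\eta$ by~(1), and $B\one=0$ since each $w_j$ has mean zero. By~(4) we have $\norm{w_j}_1\le2\eps_j(1+\norm{h_{j-1}}_1)\le C\eps_j$, and therefore
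\[
    \abs{Bf}\le C\norm f_\infty\sum_{j\ge1}(g_j+2^{-j}\one)\qquad\forall\,f\in L^\infty(\bd).
\]
This proves~\eqref{eq:range}. By~(1) and~(3), the series $\sum_jS_j$ and $\sum_jE_j$ converge in $\mathcal L(L^2(\bd))$.

\step{Step 4: Amplification along the chain.} In this step all constants depend only on $\Omega$ and $A$, and not on $h_0$ or $\eta$.

By~(2), $\norm{NB}_{L^2\to L^d}\le C$. By Proposition~\ref{prop:green} and Young's inequality, $G$ is bounded from $L^p(\Omega)$ to $L^q(\Omega)$ whenever $0\le\frac1p-\frac1q\le\frac1d$. Thus~\eqref{eq:GB} gives $\norm{G_B}_{L^p\to L^q}\le C$ for such $p,q\in[2,d]$. Consequently,
\[
    \norm{G_B^d}_{L^2\to L^d}\le C\qquad\text{and}\qquad\norm{GG_B^d}_{L^2\to L^\infty}\le C .
\]
Let $f\in L^2(\Omega)$ be real-valued, and put $u\coloneqq G_B^{d+1}f$ and $a_j\coloneqq\ip{\gamma u}{q_j}\in\RR$ for $j\ge0$. Note that $\norm{\gamma u}_2\le C\norm f_2$ and $S_j\gamma u=a_{j-1}g_j$. By~\eqref{eq:GB},
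\[
    u=v+\sum_{j\ge1}a_{j-1}Ng_j,
    \qquad\text{where}\quad
    v\coloneqq GG_B^df-\sum_{j\ge1}NE_j\gamma u .
\]
Both series converge in $H^1(\Omega)$, and $\norm v_\infty\le C\norm f_2$ by~(2).

Let $n\ge1$. We take traces in this formula and pair with $h_n$. Since $h_n$ is a probability density, $\abs{\ip{\gamma v}{h_n}}\le C\norm f_2$, and $\ip{\gamma u}{h_n}-a_n$ is the mean of $\gamma u$, which is also bounded in modulus by $C\norm f_2$. By~(3), the terms with $j>n$ contribute at most
\[
    \sum_{j>n}\norm{\gamma N}\,\norm{S_j}\,\norm{\gamma u}_2\norm{h_n}_2\le C\norm f_2 .
\]
So there is a constant $C_*=C_*(\Omega,A)$ such that
\[
    a_n\ge\sum_{j=1}^na_{j-1}\ip{\gamma Ng_j}{h_n}-C_*\norm f_2\qquad\forall\,n\ge1 .
\]
All coefficients $\ip{\gamma Ng_j}{h_n}$ are non-negative, and the one with $j=n$ is at least $3$. If $a_0>C_*\norm f_2$, it follows by induction that $a_n\ge3a_{n-1}-C_*\norm f_2\ge2a_{n-1}$, so $a_n\to\infty$. But $\abs{a_n}\le2\norm u_\infty$ for $n\ge1$. We have thus shown that $G_B^{d+1}f\notin L^\infty(\Omega)$ for every $f$ in the open set
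\[
    \mathcal U\coloneqq\big\{f\in L^2(\Omega;\RR):\ip{\gamma G_B^{d+1}f}{Qh_0}>C_*\norm f_2\big\}.
\]

\step{Step 5: Choice of $h_0$ and $\eta$.} The range of $G^{d+1}$ is a core for $L_0$ and hence dense in $H^1(\Omega)$. So there is a real-valued $f_0\in L^2(\Omega)$ with $Q\gamma G^{d+1}f_0\ne0$. Choose a real-valued $h_0\in L^\infty(\bd)$ such that
\[
    \ip{\gamma G^{d+1}f_0}{Qh_0}>C_*\norm{f_0}_2 .
\]
By~\eqref{eq:GB}, $\norm{G_B-G}_{L^2\to H^1}\le C\norm B$. After decreasing $\eta$, the last inequality therefore holds with $G_B$ in place of $G$ for all real $B$ with $\norm B\le\eta$. We carry out the construction with this $h_0$ and this $\eta$. Then $\mathcal U\ne\emptyset$.

\step{Step 6: Conclusion.} Let $t>0$. The operator $W\coloneqq(1+L_B)^{d+1}e^{-tL_B}$ is bounded and real. Its adjoint is injective, because the operators of an analytic $C_0$-semigroup are injective. Hence $W$ has dense range, and there is a real-valued $\phi\in C_c^\infty(\Omega)$ with $W\phi\in\mathcal U$. Then $e^{-tL_B}\phi=G_B^{d+1}W\phi$ is unbounded, which proves~(i).

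As $B\one=0$, we have $e^{-tL_B}\one=\one$. If $e^{-tL_B}$ were positive, it would therefore leave $L^\infty(\Omega)$ invariant, contrary to~(i). Finally, for $n,m\in\NN$ the set
\[
    \big\{f\in C(\cl;\RR):\norm{e^{-nL_B}f}_\infty\le m\big\}
\]
is closed, convex and symmetric, so by~(i) it has empty interior. Baire's theorem yields $f\in C(\cl;\RR)$ such that $e^{-nL_B}f$ is unbounded for every $n\in\NN$. The orbits of the two positive functions $\norm f_\infty\one\pm f$ cannot both be eventually positive, since this would give $\abs{e^{-nL_B}f}\le\norm f_\infty\one$ for large $n$.
\end{proof}

The same construction shows that ultracontractivity can depend on the size of $B$.

\begin{corollary}\label{cor:scaling}
In Setting~\ref{setting:main}, let $d\ge3$. There is an operator $B$ such that $(e^{-tL_B})_{t\ge0}$ is not ultracontractive, while $(e^{-tL_{sB}})_{t\ge0}$ satisfies~\eqref{eq:ultra} for all sufficiently small $s>0$.
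\end{corollary}

\begin{proof}
Choose pairwise disjoint balls $U(z_j,2r_j)$, $j\ge1$, with $z_j\in\bd$ and $r_j\to0$. By truncating and normalising~\eqref{eq:non-kato}, we find $0\le\phi_j\in L^\infty(\bd)$, supported in $U(z_j,r_j)$, with $\sup_{\cl}I\phi_j=1$ and with arbitrarily small $L^2$-norm. We may thus assume that $\norm{\phi_j}_2\le2^{-j}$ and that $I\phi_j\le2^{-j}$ outside $U(z_j,2r_j)$. Then $g\coloneqq\sum_j\phi_j\in L^2(\bd)$ satisfies $Ig\le2$ and $\rho_g(3r_j)\ge1$ for all $j$. Hence $Ng$ is bounded and $g\notin\Kato$.

Let $B$ be given by Theorem~\ref{thm:counter}. By~\eqref{eq:range} and the positivity of $N$, we have $\norm{NBf}_\infty\le C\norm f_\infty$. So Proposition~\ref{prop:perturb} applies to $sB$ for small $s$.
\end{proof}

We end the section with two situations in which the Kato condition is necessary for an individual operator. Bounded functions on $\bd$ are identified with multiplication operators.

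\begin{proposition}\label{prop:necessary}
In Setting~\ref{setting:main}, say that $B$ is \emph{smoothing} if $e^{-tL_B}(L^2(\Omega))\subseteq C(\cl)$ for some $t>0$.
\begin{enumerate}[\upshape(i)]
    \item One has $B(L^\infty(\bd))\subseteq\Kato$ if and only if $m_1Bm_2$ is smoothing for all $m_1,m_2\in L^\infty(\bd)$.
    \item Suppose that $(e^{-tL_B})_{t\ge0}$ is positive. Then $B$ is smoothing if and only if $B\one\in\Kato$, and this holds if and only if $B(L^\infty(\bd))\subseteq\Kato$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ultra} we may assume that $d\ge3$.

(i) One implication follows from Theorem~\ref{thm:ultra}, as $\Kato$ is an ideal. For the other, let $f\in L^\infty(\bd)$ with $Bf\ne0$, and put $u\coloneqq N\abs{Bf}$. By Proposition~\ref{prop:green}, $u\ge c\one$ for some $c>0$. Hence $m_2\coloneqq f/\gamma u$ is bounded. With $m_1\coloneqq-\overline{\operatorname{sgn}Bf}$ we get $m_1Bm_2\gamma u=-\abs{Bf}$, which means that $L_{m_1Bm_2}u=-u$. Eigenfunctions lie in the range of every semigroup operator, so $u\in C(\cl)$. Lemma~\ref{lem:kato} gives $Bf\in\Kato$.

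(ii) The semigroup $(e^{-tB})_{t\ge0}$ is positive by~\cite[Proposition~2.5]{GM}. Hence, with $\kappa\coloneqq\norm B$, the operator $D\coloneqq\kappa-B$ is positive~\cite[C-II, Theorem~1.11]{Nagel}. If $B\one\in\Kato$, then $\abs{Bf}\le\norm f_\infty(\kappa\one+D\one)\in\Kato$ for all bounded $f$, and Theorem~\ref{thm:ultra} shows that $B$ is smoothing.

Conversely, let $e^{-tL_B}$ map into $C(\cl)$ and put $u\coloneqq e^{-2tL_B}\one$. Then $u$ and $L_Bu$ belong to $C(\cl)$. The local Robin semigroup $(e^{-sL_\kappa})_{s\ge0}$ is positive and strongly continuous on $C(\cl)$. So $e^{-sL_\kappa}\one\ge\frac12\one$ for small $s$, and by iteration $e^{-2tL_\kappa}\one\ge c\one$ for some $c>0$. Since $\mf a_B[v,w]\le\mf a_\kappa[v,w]$ for $v,w\ge0$, the domination criterion~\cite[Theorem~2.24]{Ouh} gives $u\ge e^{-2tL_\kappa}\one\ge c\one$. By~\eqref{eq:greiner},
\[
    ND\gamma u=u-G(1+L_B)u+\kappa N\gamma u\in C(\cl).
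\]
Lemma~\ref{lem:kato} shows that $D\gamma u\in\Kato$. As $0\le cD\one\le D\gamma u$, we obtain $B\one\in\Kato$.
\end{proof}

\section{Eventual positivity}\label{sec:epos}

We are interested in the following property: there are $t_0,\delta>0$ such that
\begin{equation}\label{eq:P}
    e^{-t\,\rs(-L_B)}e^{-tL_B}f\ge\delta\Big(\int_\Omega f\,dx\Big)\one
    \qquad\forall\,t\ge t_0,\ 0\le f\in L^2(\Omega).
\end{equation}
As in~\cite{GM}, we derive it from the criterion of Daners and Gl\"uck~\cite[Theorem~3.1]{DG}, which we quote from~\cite[Proposition~4.3]{GM} in the form needed here.

\begin{proposition}\label{prop:DG}
In Setting~\ref{setting:main}, let $B$ be real, and assume that the semigroup and its adjoint are ultracontractive. Suppose that $\mu\coloneqq-\rs(-L_B)$ is an eigenvalue of $L_B$ and is the only spectral value with real part $\mu$. Suppose further that $\ker(\mu-L_B)$ is spanned by a function $\ge\one$ and that $\ker(\mu-L_B^*)$ contains a function $\ge\one$. Then~\eqref{eq:P} holds.
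\end{proposition}

\subsection{The case \texorpdfstring{$B\one=0$}{B1=0}}

Besides weakening~\eqref{eq:old}, we can replace positive semi-definiteness by a condition that is optimal in the self-adjoint case.

\begin{theorem}\label{thm:evpos}
In Setting~\ref{setting:main}, let $B$ be real with $B\one=0$, and assume that $B$ and $B^*$ map $L^\infty(\bd)$ into $\Kato$. Suppose that
\begin{equation}\label{eq:gap}
    \Re\mf a_B[u,u]>0\qquad\text{for all non-constant }u\in H^1(\Omega),
\end{equation}
which is the case if $B+B^*$ is positive semi-definite. Then $\rs(-L_B)=0$ and~\eqref{eq:P} holds. If $A$ is symmetric and $B$ is self-adjoint, then~\eqref{eq:gap} is also necessary for this conclusion.
\end{theorem}

\begin{proof}
Since $\Kato$ does not depend on $A$, Theorem~\ref{thm:ultra} applies to both $L_B$ and $L_B^*$. We have $\mf a_B[\one,v]=0$ for all $v$, so $L_B\one=0$. For $u\in H^1(\Omega)$ and $z\in\CC$,
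\[
    0\le\Re\mf a_B[u+z\one,u+z\one]=\Re\mf a_B[u,u]+\Re\big(\overline z\,\mf a_B[u,\one]\big).
\]
This forces $\mf a_B[u,\one]=0$, and so $L_B^*\one=0$. By~\eqref{eq:gap}, every eigenfunction of $L_B$ whose eigenvalue has real part $\le0$ is constant. As the resolvent is compact, $\rs(-L_B)=0$ and Proposition~\ref{prop:DG} applies.

Conversely, let $L_B$ be self-adjoint and let the conclusion hold. The operator $f\mapsto e^{-t_0L_B}f-\delta\ip{f}{\one}\one$ is positive and self-adjoint, and it maps $\one$ to $(1-\delta\abs\Omega)\one$. Its norm on $L^\infty$ and $L^1$, and hence on $L^2$, is thus at most $1-\delta\abs\Omega<1$. It agrees with $e^{-t_0L_B}$ on the invariant subspace of functions of mean zero. So $\mf a_B[u,u]\ge c\norm u_2^2$ for all $u\in H^1(\Omega)$ of mean zero. Adding a constant to $u$ does not change $\mf a_B[u,u]$, and~\eqref{eq:gap} follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro} and~\ref{thm:intro-sharp}]
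Theorem~\ref{thm:intro} is contained in Theorems~\ref{thm:ultra} and~\ref{thm:evpos}. It shows that (i) implies (ii) and (iii) in Theorem~\ref{thm:intro-sharp}. If $Y\not\subseteq\Kato$, then $d\ge3$ and there is $0\le g\in Y\setminus\Kato$. The operator $B$ from Theorem~\ref{thm:counter} maps $L^\infty(\bd)$ into $Y$ by~\eqref{eq:range}. It violates (ii) and (iii) and has the properties stated at the end of Theorem~\ref{thm:intro-sharp}.
\end{proof}

\subsection{Arbitrary spectral bound}

If $L_B$ is self-adjoint, then~\eqref{eq:P} can be decided on the boundary. We use the familiar correspondence between Robin problems and the Dirichlet-to-Neumann form, see e.g.~\cite{AM}. Let $A$ be symmetric and let $\lambda_D>0$ be the first Dirichlet eigenvalue of $-\dv(A\nabla\,\cdot\,)$. For $\mu<\lambda_D$ and $f\in H^{1/2}(\bd)=\gamma(H^1(\Omega))$, put
\[
    \mf d_\mu[f]\coloneqq\min\big\{\mf a_0[u,u]-\mu\norm u_2^2:u\in H^1(\Omega),\ \gamma u=f\big\}.
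\]
The minimiser exists and is unique, since $\mf a_0-\mu$ is coercive on $H_0^1(\Omega)$.

\begin{theorem}\label{thm:selfadjoint}
In Setting~\ref{setting:main}, let $A$ be symmetric and let $B$ be real and self-adjoint with $B(L^\infty(\bd))\subseteq\Kato$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
    \item Property~\eqref{eq:P} holds.
    \item There are $\mu<\lambda_D$ and $\one\le\psi\in H^{1/2}(\bd)$ such that $\mf d_\mu[f]+\ip{Bf}{f}\ge0$ for all $f\in H^{1/2}(\bd)$, with equality precisely for the multiples of $\psi$.
\end{enumerate}
In this case $\rs(-L_B)=-\mu$.
\end{theorem}

\begin{proof}
For $\mu<\lambda_D$ and $u\in H^1(\Omega)$ we have
\begin{equation}\label{eq:dtn}
    \mf a_B[u,u]-\mu\norm u_2^2\ge\mf d_\mu[\gamma u]+\ip{B\gamma u}{\gamma u},
\end{equation}
with equality if and only if $u$ is the minimiser for its trace.

``(ii) $\Rightarrow$ (i)'' By~\eqref{eq:dtn}, $\mu$ is the smallest eigenvalue of $L_B$, and its eigenspace is spanned by the minimiser $\varphi$ for $\psi$. This function is real-valued, and it lies in $C(\cl)$ by Theorem~\ref{thm:ultra}. Testing the eigenvalue equation with $\varphi^-\in H_0^1(\Omega)$ gives $\mf a_0[\varphi^-,\varphi^-]=\mu\norm{\varphi^-}_2^2$, so $\varphi^-=0$. By the Harnack inequality~\cite[Theorem~8.20]{GT}, $\varphi$ has no zero in $\Omega$. Since $\varphi\ge1$ on $\bd$, its minimum over $\cl$ is positive, and Proposition~\ref{prop:DG} applies.

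``(i) $\Rightarrow$ (ii)'' Let $\mu$ be the smallest eigenvalue of $L_B$ and let $P$ be the orthogonal projection onto its eigenspace. Letting $t\to\infty$ in~\eqref{eq:P} gives $Pf\ge\delta\norm f_1\one$ for $f\ge0$. If $\varphi=P\varphi$ is real-valued, then $\abs\varphi\le P\abs\varphi$, and equality holds because $P$ is contractive. Thus $\varphi^\pm=P\varphi^\pm\ge\delta\norm{\varphi^\pm}_1\one$. So every real-valued eigenfunction for $\mu$ has one sign and is bounded away from zero. No two such functions are orthogonal, so the eigenspace is spanned by one function $\varphi\ge\one$.

The variational principle gives $\mu\le\lambda_D$. In case of equality, the first Dirichlet eigenfunction would be a multiple of $\varphi$, which is impossible since its trace vanishes. Hence $\mu<\lambda_D$, and (ii) follows from~\eqref{eq:dtn} with $\psi\coloneqq\gamma\varphi$.
\end{proof}

\begin{example}
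Let $\Omega$ be the unit disk and $A=\id$. Let $Be^{ik\vartheta}=b_{\abs k}e^{ik\vartheta}$ for $k\in\mathbb Z$, where $(b_k)_{k\ge0}$ is any bounded real sequence. This includes the convolution operators from~\cite[Example~5.7]{GM}; see also~\cite[Theorem~6.13]{DGK}. The form $\mf d_\mu$ is diagonal in the Fourier basis, with the entries
\[
    \Lambda_k(\mu)=\frac{\sqrt\mu\,J_k'(\sqrt\mu)}{J_k(\sqrt\mu)}\quad(\mu\ne0),\qquad\Lambda_k(0)=k ,
\]
where $J_k$ is the Bessel function. The map $\Lambda_0$ is a decreasing bijection from $(-\infty,\lambda_D)$ onto $\RR$. Let $\mu$ be the solution of $\Lambda_0(\mu)=-b_0$. A function $\psi\ge\one$ has non-zero mean, so Theorem~\ref{thm:selfadjoint} shows that
\[
    \eqref{eq:P}\text{ holds}\quad\Longleftrightarrow\quad b_k+\Lambda_k(\mu)>0\quad\forall\,k\ge1 .
\]
In this case the spectral bound is negative exactly when $b_0>0$. The angular part of the Dirichlet integral gives $\Lambda_k>\Lambda_0$ for $k\ge1$. So the criterion is met whenever $b_k\ge b_0$ for all $k$, however large $B$ may be.
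\end{example}

\subsection*{Open problems}

For $d\ge3$ we do not have a checkable criterion that characterises ultracontractivity for every individual operator $B$. By Corollary~\ref{cor:scaling}, it would have to involve the size of $B$. Moreover, Theorem~\ref{thm:selfadjoint} relies on the variational principle, and it leaves open how to treat non-self-adjoint operators with a non-zero spectral bound.

\appendix

\section{The Green function of the Neumann problem}

We deduce Proposition~\ref{prop:green} from the Gaussian upper bound and the weak Harnack inequality. For the Dirichlet problem, such two-sided estimates are classical~\cite{GW}.

\begin{proof}[Proof of Proposition~\ref{prop:green}]
We have $\Gamma=\int_0^\infty e^{-t}p_t\,dt$. The upper bound for $\Gamma$ follows from Proposition~\ref{prop:neumann}(i), which also implies that $p_t\le C$ for $t\ge1$.

\step{Step 1.} Let $E\subseteq\Omega$ be measurable and put $w\coloneqq G\one_E\ge0$. We claim that there are $r_0\in(0,1]$ and $C>0$, independent of $E$, such that
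\begin{equation}\label{eq:harnack}
    r^{-d}\int_{\Omega(z,r)}w\,dx\le C\essinf_{\Omega(z,r)}w\qquad\forall\,z\in\cl,\ r\in(0,r_0].
\end{equation}
Indeed, in a boundary chart we extend $w$ and $A$ across $\bd$ by the bi-Lipschitz reflection from~\cite[Section~3.1]{Nit}. The extension of $w$ is a non-negative weak solution of a uniformly elliptic equation $-\dv(\hat A\nabla\tilde w)+\tilde w=\tilde f\ge0$, with real bounded coefficients, in a full neighbourhood of the boundary point. Finitely many such neighbourhoods cover $\cl$ together with $\Omega$. For small $r_0$, each ball $U(z,4r_0)$ with $z\in\cl$ lies in one of these open sets. So~\eqref{eq:harnack} follows from the weak Harnack inequality~\cite[Theorem~8.18]{GT}.

\step{Step 2.} Cover $\Omega$ by finitely many sets $\Omega(z,r_0)$. Since $\Omega$ is connected, applying~\eqref{eq:harnack} along chains of overlapping sets gives $\int_\Omega w\,dx\le C\essinf_\Omega w$. As $G^*\one=\one$, we have $\int_\Omega w\,dx=\abs E$. Since $E$ is arbitrary, $\Gamma\ge c$ almost everywhere.

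\step{Step 3.} Let $r\le r_0$ and $E\subseteq\Omega(z,r/2)$. We have $\int_\Omega p_t(x,y)\,dx=1$. By the Gaussian bound, there is thus $\tau\in(0,1]$, independent of $z$ and $r$, such that $\int_{\Omega(z,r)}p_t(x,y)\,dx\ge\frac12$ for $y\in E$ and $t\le\tau r^2$. Hence $\int_{\Omega(z,r)}w\,dx\ge cr^2\abs E$, and~\eqref{eq:harnack} yields $w\ge cr^{2-d}\abs E$ on $\Omega(z,r)$. Therefore $\Gamma\ge cr^{2-d}$ almost everywhere on $\Omega(z,r/2)\times\Omega(z,r/2)$. Letting $z$ and $r$ run through countable dense sets, we get $\Gamma(x,y)\ge c\abs{x-y}^{2-d}$ for almost all $(x,y)$ with $\abs{x-y}<r_0/3$. The remaining pairs are covered by Step~2.

\step{Step 4.} Let $0\le h\in L^\infty(\Omega)$. By the bounds for $\Gamma$, the function $G^*h$ is comparable almost everywhere in $\Omega$ to $y\mapsto\int_\Omega\abs{x-y}^{2-d}h(x)\,dx$. Both functions are continuous on $\cl$, so they are comparable on $\bd$ as well. For $0\le g\in L^2(\bd)$, formula~\eqref{eq:duality} and Tonelli's theorem now give
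\[
    c\int_\Omega(Ig)\,h\,dx\le\int_\Omega(Ng)\,h\,dx\le C\int_\Omega(Ig)\,h\,dx .
\]
As $h$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aizenman and B.~Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{35} (1982), 209--273.

\bibitem{AKK} W.~Arendt, S.~Kunkel and M.~Kunze, \emph{Diffusion with nonlocal Robin boundary conditions}, J. Math. Soc. Japan \textbf{70} (2018), 1523--1556.

\bibitem{AM} W.~Arendt and R.~Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2201--2212.

\bibitem{ArMu} S.~Arora and J.~Mui, \emph{Smoothing of operator semigroups under relatively bounded perturbations}, arXiv:2501.18556.

\bibitem{BDS} R.~G. Bartle, N.~Dunford and J.~Schwartz, \emph{Weak compactness and vector measures}, Canad. J. Math. \textbf{7} (1955), 289--305.

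\bibitem{Dan} D.~Daners, \emph{Heat kernel estimates for operators with boundary conditions}, Math. Nachr. \textbf{217} (2000), 13--41.

\bibitem{DG} D.~Daners and J.~Gl\"uck, \emph{A criterion for the uniform eventual positivity of operator semigroups}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~46.

\bibitem{DGK} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, \emph{Eventually and asymptotically positive semigroups on Banach lattices}, J. Differential Equations \textbf{261} (2016), 2607--2649.

\bibitem{DS} N.~Dunford and J.~T. Schwartz, \emph{Linear Operators. Part I}, Interscience, New York, 1958.

\bibitem{GeMi} F.~Gesztesy and M.~Mitrea, \emph{Generalized Robin boundary conditions, Robin-to-Dirichlet maps, and Krein-type resolvent formulas for Schr\"odinger operators on bounded Lipschitz domains}, Proc. Sympos. Pure Math. \textbf{79} (2008), 105--173.

\bibitem{GMN} F.~Gesztesy, M.~Mitrea and R.~Nichols, \emph{Heat kernel bounds for elliptic partial differential operators in divergence form with Robin-type boundary conditions}, arXiv:1210.0667.

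\bibitem{GMNO} F.~Gesztesy, M.~Mitrea, R.~Nichols and E.~M. Ouhabaz, \emph{Heat kernel bounds for elliptic partial differential operators in divergence form with Robin-type boundary conditions II}, arXiv:1305.4225.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GM} J.~Gl\"uck and J.~Mui, \emph{Non-positivity of the heat equation with non-local Robin boundary conditions}, arXiv:2404.15114.

\bibitem{Greiner} G.~Greiner, \emph{Perturbing the boundary conditions of a generator}, Houston J. Math. \textbf{13} (1987), 213--229.

\bibitem{GW} M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem{KMP} M.~Kunze, J.~Mui and D.~Ploss, \emph{Elliptic operators with non-local Wentzell--Robin boundary conditions}, arXiv:2502.03216.

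\bibitem{Lun} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{Nagel} R.~Nagel (ed.), \emph{One-parameter Semigroups of Positive Operators}, Lecture Notes in Math. 1184, Springer, Berlin, 1986.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Nit} R.~Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations \textbf{251} (2011), 860--880.

\bibitem{Ouh} E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, Princeton, 2005.

\bibitem{Pap} V.~G. Papanicolaou, \emph{The probabilistic solution of the third boundary value problem for second order elliptic equations}, Probab. Theory Related Fields \textbf{87} (1990), 27--77.

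\bibitem{S1} C.~Schwerdt, \emph{Ultracontractivity of heat semigroups in $\mathrm L^2(\Omega)$ with non-local Robin boundary conditions using Nash's inequality}, arXiv:2605.13413.

\bibitem{S2} C.~Schwerdt, \emph{Ultracontractivity of heat semigroups with non-local Robin boundary conditions via two-sided bounds for a positive eigenfunction}, arXiv:2608.30763.

\bibitem{S3} C.~Schwerdt, \emph{Ultracontractivity without positivity for heat semigroups with non-local Robin boundary conditions}, arXiv:2612.32582.

\end{thebibliography}

\end{document}
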